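\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\Otild}{\tilde{O}}
\newcommand{\Ohat}{\hat{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\para}[1]{\paragraph{#1}}

\title{Finding a Maximum Matching Frame in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching frame in a $2$-dimensional string is a rectangle whose top side equals its bottom side and whose left side equals its right side. Boneh, Fried, Golan, Kraus, Micl\u{a}u\c{s}, and Shur (CPM 2024) showed how to find a matching frame of maximum perimeter in an $n\times n$ string in $\Otild(n^{2.5})$ time. They reached near-linear time only for approximation.

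We solve the exact problem for an $n\times m$ string over an integer alphabet in $O(nm\log\log(nm))$ deterministic time. Over a general ordered alphabet we show that the complexity is $\Theta(nm\log(nm))$, where the lower bound holds already for deciding whether a matching frame exists. We also give an $\Otild(nm)$-time algorithm for every objective that is monotone in the height and in the width, such as the area.
\end{abstract}

\section{Introduction}

For many kinds of repetitions in strings, the complexity of detection is well understood. For example, all runs can be found in linear time~\cite{KK99}, even if symbols can only be compared~\cite{EF21}. Less is known about repetitions in $2$-dimensional strings, also called matrices; see, e.g.,~\cite{ALMS20,CRRWZ20}.

One such repetition comes from the theory of tilings. A \emph{frame} in an $n\times m$ matrix $M$ is a tuple $F=(u,d,\ell,r)$ with $1\le u<d\le n$ and $1\le \ell<r\le m$. It is \emph{matching} if
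\[
M[u][\ell..r]=M[d][\ell..r]\qquad\text{and}\qquad M[u..d][\ell]=M[u..d][r].
\]
Copies of a matching frame can be glued along their sides into a periodic tiling of the plane. For this reason such rectangles appear in Wang's work on the domino problem~\cite{Wang61}. The \emph{height} of $F$ is $d-u$, its \emph{width} is $r-\ell$, and its \emph{perimeter} is $\per(F)=2(d-u+r-\ell)$. The \emph{maximum matching frame problem} asks for a matching frame of the largest perimeter, or for the answer that there is none.

Boneh et al.~\cite{BFGKMS24} introduced this problem and solved it in $\Otild(ab\min\{a,\sqrt b\})$ time, where $a=\min\{n,m\}$ and $b=\max\{n,m\}$.\footnote{$\Otild(\cdot)$ hides factors polylogarithmic in $nm$. All logarithms are binary.} For square matrices this is $\Otild(n^{2.5})$. They also gave a $(1-\varepsilon)$-approximation in $\Otild(nm/\varepsilon^4)$ time, and hence an $\Otild(nm)$-time test for the existence of a matching frame. We know of no later improvement.

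\para{Our Results.}
We show that the exact problem can be solved in near-linear time for all shapes of the matrix. Throughout, $n,m\ge2$ and $N=nm$. Our algorithms are deterministic and run on a word RAM with $\Theta(\log N)$-bit words. An \emph{integer alphabet} consists of integers bounded by $N^{O(1)}$.

\begin{theorem}[Maximum Matching Frame]\label{thm:main}
Over an integer alphabet, a maximum matching frame in an $n\times m$ matrix can be found in $O(nm\log\log(nm))$ time.
\end{theorem}

This is also faster than the approximation and decision algorithms of~\cite{BFGKMS24}, whose main subroutine alone takes $O(N\log^2N)$ time. When the alphabet is only assumed to be linearly ordered, we determine the complexity up to a constant factor.

\begin{theorem}[Ordered Alphabets]\label{thm:ordered}
If symbols are accessed only by comparisons, the deterministic time complexity of the maximum matching frame problem is $\Theta(nm\log(nm))$. The lower bound holds for all $n,m\ge 2$, and it holds already for deciding whether a matching frame exists.
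\end{theorem}

Call a function $f(h,w)$ a \emph{monotone objective} if it can be evaluated in constant time and, in each argument separately, is known to be non-decreasing or known to be non-increasing.

\begin{theorem}[Other Objectives]\label{thm:monotone}
For every monotone objective $f$, a matching frame that maximizes $f(\text{height},\text{width})$ can be found in $\Otild(nm)$ time. In particular, this holds for the maximum area, the minimum area, and the minimum perimeter.
\end{theorem}

Over integer alphabets, a factor of $\log\log N$ still separates Theorem~\ref{thm:main} from the input size, and we do not know whether it can be removed. It is caused only by frames whose shorter side is polylogarithmic in the longer side; all other frames are handled in $O(N)$ time. We make no attempt to optimize constants, and those in Theorem~\ref{thm:main} are large.

\subsection{High-Level Overview}

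By transposition we may assume that the height is at most the width. As in~\cite{BFGKMS24}, we use different algorithms for tall frames and for short frames. Our threshold between the two is polylogarithmic rather than polynomial.

\para{Tall Frames.}
We follow~\cite{BFGKMS24} in guessing the approximate height $H$ and width $W$, and in reducing to $N/(HW)$ searches for frames around a given center. Their search lists all pairs of rows and all pairs of columns, at a cost of $\Otild(H^2+W^2)$. This is too much when $W\gg H$.

We instead arrange the rows in \emph{bundles}, with every row in polylogarithmically many of them. Inside a bundle, each row is replaced by one horizontal segment, and equality of two rows is certified by a condition on each segment separately. The columns are treated in the same way. For a row bundle $B$ and a column bundle $C$, the task is then to find a largest rectangle formed by four segments. Once two opposite sides are fixed, the other two can be chosen independently. This takes about $\min\{|B|,|C|\}^2\le|B||C|$ time, which sums to $\Otild(HW)$ and already proves Theorem~\ref{thm:monotone}.

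To get rid of the logarithms, we reduce the cost of a center to $WH^{4/5}\log^{O(1)}W$. For two large bundles we turn the search into a heaviest $4$-cycle problem in a sparse graph. This step combines the biclique-cover reduction of Chan~\cite{Chan23} with the degree-splitting method of Alon, Yuster, and Zwick~\cite{AYZ97}. The costs of all tall scales then form a convergent series.

\para{Short Frames.}
For wide frames of height at most $K$ we give an $O(N\log K)$-time algorithm. Its basic operation, a \emph{probe}, looks for frames that have one horizontal side in a given row and their vertical sides in two given intervals of columns. A probe takes time linear in the lengths of the intervals. We first approximate the largest width within a factor of $4$. There are $\log m$ scales to examine, but a smaller-half argument, familiar from the search for repetitions~\cite{Cro81}, shows that each row is needed at only $O(\log K)$ scales on average. We then halve the error $\log K$ times. At that precision few intervals contain an endpoint of a long agreement between two rows, and these can be treated one by one.

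\section{Preliminaries}

We write $[a..b]$ for $\{a,\dots,b\}$ and $[a]$ for $[1..a]$. A round bracket excludes the endpoint. Two distinct rows $x,x'$ \emph{agree} on an interval $I$ if $I\subseteq[m]$ and $M[x][y]=M[x'][y]$ for all $y\in I$. Their \emph{agreement interval at column $j$} is the maximal interval that contains $j$ and on which they agree. It is empty if $M[x][j]\ne M[x'][j]$. Different agreement intervals of the same two rows are disjoint. We use the same terms for columns.

An algorithm \emph{covers} a family of frames if it outputs a matching frame or nothing, and for every matching frame $F$ in the family it outputs a frame of perimeter at least $\per(F)$. The output need not belong to the family. To cover a union of families, we cover each of them and keep the best output.

\subsection{Suffix Arrays, Longest Common Prefixes}

Let $\LCP(S,T)$ denote the length of the longest common prefix of the strings $S$ and $T$.

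\begin{lemma}[\cite{KSB06,KLAAP01,BF00}]\label{lem:sa}
Given a string of length $t$ over integers bounded by $t^{O(1)}$, one can sort its suffixes in $O(t)$ time. In the same time one can build a structure that returns the $\LCP$ of any two suffixes in $O(1)$ time.
\end{lemma}

The following fact holds because the strings with a given prefix are consecutive in lexicographic order.

\begin{fact}\label{fact:between}
If $S_1\le S_2\le S_3$ lexicographically, then every common prefix of $S_1$ and $S_3$ is a prefix of $S_2$.
\end{fact}

\subsection{Orthogonal Range Queries}

\begin{lemma}[\cite{Cha88}]\label{lem:range}
In any fixed dimension, $t$ weighted points can be preprocessed in $t\log^{O(1)}(2t)$ time so that a point of minimum or maximum weight in a given axis-parallel box is found in $\log^{O(1)}(2t)$ time.
\end{lemma}

\section{Data Structures}\label{sec:ds}

Until Section~\ref{sec:ordered} the alphabet is an integer alphabet. From each cell of $M$ we can read a string in each of the four directions, up to the border. As in~\cite{BFGKMS24}, we concatenate the rows using distinct separators, and we do the same with the columns. We apply Lemma~\ref{lem:sa} to both concatenations and to their reversals. In $O(N)$ time this provides the following.
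\begin{itemize}
\item For two strings read in the same direction, their $\LCP$ and their lexicographic order are available in $O(1)$ time. So is any agreement interval.
\item For every row $x$ and each vertical direction, we have a \emph{sorted list} of all columns $y$, ordered by the strings read from the cells $(x,y)$. All these lists are obtained by distributing the sorted suffixes according to the row in which they start.
\end{itemize}

The sorted lists allow us to replace all pairs of columns from two intervals by linearly many pairs. Fix a row $x$ and a vertical direction, and let $\lambda(y,y')$ be the $\LCP$ of the strings read from $(x,y)$ and $(x,y')$.

\begin{lemma}\label{lem:candidates}
Let $P,Q$ be intervals of columns, and let $P\cup Q$ be given in the order of the sorted list. In $O(|P|+|Q|)$ time one can compute \emph{candidate pairs} $(\ell',r')\in P\times Q$ with $\ell'<r'$ such that, for all $\ell\in P$ and $r\in Q$ with $\ell<r$:
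\begin{enumerate}
\item[(a)] some candidate pair has $\ell'\le\ell$, $r'\ge r$, and $\lambda(\ell',r')\ge\lambda(\ell,r)$;
\item[(b)] if $\max P<\min Q$, then some candidate pair has $\ell'\ge\ell$, $r'\le r$, and $\lambda(\ell',r')\ge\lambda(\ell,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build the compacted trie of the strings, each ended by its own separator. Given the sorted order and the $\LCP$ values of neighbors, this takes linear time with a stack. For a node $v$, let $P_v$ and $Q_v$ be the columns of $P$ and of $Q$ below $v$. Compute the minima and maxima of these sets bottom-up. For every $v$, output each of $(\min P_v,\max Q_v)$ and $(\max P_v,\min Q_v)$ if it is defined and its first entry is the smaller one. When $v$ is the lowest common ancestor of $\ell$ and $r$, the first pair satisfies (a) and the second satisfies (b).
\end{proof}

\section{The Bundle Decomposition}\label{sec:bundles}

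In this section we develop the tool used for tall frames and for Theorem~\ref{thm:monotone}.

\para{Scales and centers.}
A frame has \emph{scale} $(H,W)$, where $H$ and $W$ are powers of two, if its height lies in $[H..2H)$ and its width lies in $[W..2W)$. Given a scale and a \emph{center} $(i,j)\in[n-1]\times[m-1]$, put
\[
\cR=(i-2H..i+2H)\cap[n],\qquad \cC=(j-2W..j+2W)\cap[m].
\]
A frame $(u,d,\ell,r)$ is \emph{centered} at $(i,j)$ if $u,d\in\cR$, $\ell,r\in\cC$, $u\le i<d$, and $\ell\le j<r$. For a frame of scale $(H,W)$, the interval $[u..d)$ contains a multiple of $H$ and $[\ell..r)$ contains a multiple of $W$. This gives the following fact.

\begin{fact}\label{fact:grid}
Every frame of scale $(H,W)$ is centered at one of the at most $N/(HW)$ centers $(i,j)$ with $H\mid i$ and $W\mid j$.
\end{fact}

For the rest of the section we fix a scale and a center. The notation $\Ohat(\cdot)$ hides factors polylogarithmic in $H+W$; these factors do not depend on $N$.

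\para{Bundles.}
A \emph{row bundle} is a nonempty set $B\subseteq\cR$ in which every row $x$ is equipped with a possibly empty interval $\seg_B(x)$ of columns, called its \emph{segment}.

\begin{lemma}\label{lem:bundles}
In $\Ohat(H)$ time one can construct a family of row bundles with $\sum_B|B|=\Ohat(H)$ and the following property. For distinct $u,d\in\cR$ and columns $\ell\le j<r$, the rows $u$ and $d$ agree on $[\ell..r]$ if and only if some bundle $B$ contains both rows and $\ell,r\in\seg_B(u)\cap\seg_B(d)$.
\end{lemma}
\begin{proof}
For $x\in\cR$, let $L_x$ be the string read leftwards from $(x,j)$, and let $R_x$ be the string read rightwards from $(x,j+1)$. Sort $\cR$ by the strings $L_x$. Declare the whole list a \emph{left group}, and call its middle element the \emph{pivot} of the group. Recurse on the part before the pivot and on the part after it. Every row lies in $O(\log(2H))$ left groups. For any two rows, the smallest left group that contains both has its pivot between them in the sorted order, possibly equal to one of them. Define \emph{right groups} in the same way from the strings $R_x$.

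Take a left group with pivot $p$ and a right group with pivot $q$. If their intersection $B$ is nonempty, make it a bundle with
\[
\seg_B(x)=\bigl(\,j-\LCP(L_x,L_p)\;..\;j+\LCP(R_x,R_q)\,\bigr].
\]
Every row lies in $O(\log^2(2H))$ bundles. To construct the bundles, list for every row the pairs of groups that contain it, and sort the resulting list.

If $\ell,r\in\seg_B(u)\cap\seg_B(d)$, then both rows coincide with row $p$ on $[\ell..j]$ and with row $q$ on $(j..r]$. Hence they agree on $[\ell..r]$. Conversely, let $u$ and $d$ agree on $[\ell..r]$. Take the smallest left group and the smallest right group that contain both rows. By Fact~\ref{fact:between}, both rows coincide with the left pivot on $[\ell..j]$ and with the right pivot on $(j..r]$. Hence both of their segments in the resulting bundle contain $\ell$ and $r$.
\end{proof}

Symmetrically, in $\Ohat(W)$ time we construct \emph{column bundles} $C\subseteq\cC$ with $\sum_C|C|=\Ohat(W)$. Their segments are intervals of rows.

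Given bundles $B$ and $C$, a row $x\in B$ \emph{crosses} a column $y\in C$ if $y\in\seg_B(x)$ and $x\in\seg_C(y)$. The pair $(B,C)$ \emph{captures} a centered frame $(u,d,\ell,r)$ if $u,d\in B$, $\ell,r\in C$, and each of $u,d$ crosses each of $\ell,r$. Applying Lemma~\ref{lem:bundles} to rows and to columns gives the next fact.

\begin{fact}\label{fact:capture}
A centered frame is matching if and only if it is captured by some pair of bundles.
\end{fact}

We give two algorithms for a single pair of bundles.

\begin{lemma}\label{lem:pairs}
After $\Ohat(H+W)$ preprocessing time, the frames captured by any given pair $(B,C)$ can be covered in $\Ohat(\min\{|B|,|C|\}^2)$ time. The same holds if the perimeter is replaced by any monotone objective.
\end{lemma}
\begin{proof}
For every bundle we build the structure of Lemma~\ref{lem:range}. An element $y$ with nonempty segment $[s..t]$ is stored as the point $(y,s,t)$ of weight $y$.

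Suppose that $|B|\le|C|$; the other case is symmetric. Consider each pair $u,d\in B$ with $u\le i<d$ whose agreement interval $[a..b]$ at $j$ is nonempty. Let $Y$ be the set of columns of $C$ whose segments contain $u$ and $d$. Put $Y_1=Y\cap[a..j]$ and $Y_2=Y\cap(j..b]$.

For every $\ell\in Y_1$ and $r\in Y_2$, the frame $(u,d,\ell,r)$ is matching. Indeed, its rows agree on $[a..b]$, and its columns agree on $[u..d]$ by the column version of Lemma~\ref{lem:bundles}. Moreover, every captured frame with rows $u,d$ has this form. All these frames have the same height, so the widest or the narrowest is optimal among them. Both are determined by the minima and maxima of $Y_1$ and $Y_2$, which we find with four range queries.
\end{proof}

\begin{lemma}\label{lem:cycle}
The frames captured by $(B,C)$ can be covered in $\Ohat(\max\{|B|,|C|\}^{3/2})$ time.
\end{lemma}
\begin{proof}
Let $z=\max\{|B|,|C|\}$. Build a balanced binary tree over the rows of $B$ in increasing order, and call the leaf sets of its nodes \emph{canonical}. Each row is in $O(\log (2z))$ canonical sets. The intersection of $B$ with an interval decomposes into $O(\log (2z))$ canonical sets. Do the same for $C$.

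A \emph{box} is a pair $(I,J)$ of canonical sets with $I\subseteq B$ and $J\subseteq C$. Attach a row $x$ to $(I,J)$ if $x\in I$ and $J$ occurs in the decomposition of $C\cap\seg_B(x)$. Attach a column $y$ to $(I,J)$ if $y\in J$ and $I$ occurs in the decomposition of $B\cap\seg_C(y)$. Then $x$ crosses $y$ if and only if they are attached to a common box. Every row and every column is attached to $O(\log^2(2z))$ boxes.

Form a multigraph with four layers $\mathsf{NW},\mathsf{NE},\mathsf{SE},\mathsf{SW}$. Each layer is a copy of the set of boxes that have an attachment. For each row or column, and each ordered pair of (possibly equal) boxes to which it is attached, add an edge between the copies of these boxes as follows:
\begin{itemize}
\item a row $u\le i$ gives $\mathsf{NW}$--$\mathsf{NE}$ edges of weight $-u$;
\item a column $r>j$ gives $\mathsf{NE}$--$\mathsf{SE}$ edges of weight $r$;
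\item a row $d>i$ gives $\mathsf{SE}$--$\mathsf{SW}$ edges of weight $d$;
\item a column $\ell\le j$ gives $\mathsf{SW}$--$\mathsf{NW}$ edges of weight $-\ell$.
\end{itemize}
There are $E=\Ohat(z)$ edges. By a \emph{cycle} we mean a $4$-cycle with one vertex in each layer.

\para{Correctness.}
The edges of a cycle come from some $u,r,d,\ell$. Consecutive ones are attached to a common box, so they cross. Thus $(u,d,\ell,r)$ is captured, and the weight of the cycle is half of its perimeter. Conversely, the four crossings of a captured frame supply four boxes that form a cycle of this weight. It therefore suffices to find a heaviest cycle.

\para{Complexity.}
We split the vertices by degree, as in~\cite{AYZ97}. At most $2\sqrt E$ vertices have degree above $\sqrt E$. For each of them we find a heaviest cycle through it in $O(E)$ time, by relaxing the edges layer by layer. We then delete these vertices. The remaining graph has at most $\sum_v\deg(v)^2\le 2E^{3/2}$ two-edge paths. We list the paths from $\mathsf{NW}$ to $\mathsf{SE}$ and sort them by their endpoints. For each pair of endpoints we combine the heaviest path through $\mathsf{NE}$ with the heaviest path through $\mathsf{SW}$. The total time is $\Ohat(z^{3/2})$.
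\end{proof}

\section{Maximum Matching Frame}

We now prove Theorem~\ref{thm:main}. The data structures of Section~\ref{sec:ds} are assumed to be available.

\subsection{Algorithm for Short Frames}

The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:short}
Let $K\ge4$ be a power of two. The frames of height at most $K$ and width at least $4K^5$ can be covered in $O(N\log K)$ time.
\end{lemma}

We may assume that $4K^5<m$, since otherwise there is nothing to cover. Call a frame \emph{short} if its height is at most $K$. Let $w^*$ be the largest width of a short matching frame, or $0$ if there is none.

\para{Probes.}
A \emph{probe} is a tuple $(x,j,P,Q)$, where $x$ is a row, $j$ is a column, and $P,Q$ are intervals of columns. We always intersect $P$ and $Q$ with $[m]$, and we discard the probe if one of them becomes empty. The \emph{size} of the probe is $|P|+|Q|+K^4$. A short matching frame $(u,d,\ell,r)$ is \emph{visible} to the probe if $x\in\{u,d\}$, $\ell\in P$, $r\in Q$, and the agreement interval $A$ of the rows $u,d$ at $j$ contains $[\ell..r]$.

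\begin{lemma}\label{lem:probe}
A batch of probes of total size $s$ can be executed in $O(N+s)$ time. Each probe reports only short matching frames. For every frame $F$ visible to a probe, with $A$ as above:
\begin{enumerate}
\item[(a)] if $P\cup Q\subseteq A$, the probe reports a frame at least as wide and at least as high as $F$;
\item[(b)] if $\max P<\min Q$, the probe reports a frame with its left column in $P$ and its right column in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe the search for frames whose top row is $x$. The search with $x$ as the bottom row is symmetric, and we run both.

Process all probes with the same row $x$ together. For every column, list the probes for which it lies in $P\cup Q$. One scan of the sorted list of row $x$, for the downward direction, then delivers to each probe its set $P\cup Q$ in sorted order. Over all rows this takes $O(N+s)$ time.

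For each probe, compute the candidate pairs of Lemma~\ref{lem:candidates}. Also compute, for every row $d\in(x..x+K]\cap[n]$, the agreement interval $[a_d..b_d]$ of the rows $x,d$ at $j$. Ignore the rows for which it is empty. Call $d$ \emph{eligible} for a candidate pair $(\ell',r')$ if
\[
a_d\le\ell',\qquad r'\le b_d,\qquad d-x+1\le\lambda(\ell',r').
\]
For each candidate pair that has an eligible row, report $(x,d,\ell',r')$ with the largest eligible $d$.

\para{Correctness.}
The three inequalities imply that the reported frame is matching. Let $F=(x,d,\ell,r)$ be visible, so that $A=[a_d..b_d]$ and $\lambda(\ell,r)\ge d-x+1$. In case (a), take the pair from Lemma~\ref{lem:candidates}(a). It lies in $P\cup Q\subseteq A$, so $d$ is eligible for it. In case (b), take the pair from Lemma~\ref{lem:candidates}(b). It lies in $[\ell..r]\subseteq A$, so again $d$ is eligible.

\para{Complexity.}
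The set of eligible rows is determined by the three numbers
\[
|\{d: a_d\le\ell'\}|,\qquad |\{d: b_d\ge r'\}|,\qquad \min\{\lambda(\ell',r'),K+1\}.
\]
We tabulate the largest eligible row for all $O(K^3)$ triples in $O(K^4)$ time. After sorting the endpoints $a_d$ and $b_d$, one sweep over $P$ and one over $Q$ give the first two numbers for all columns. Each candidate pair is then handled in constant time.
\end{proof}

\para{Blocks and windows.}
For a power of two $\delta$ and an integer $p$, the \emph{$\delta$-block} with index $p$ is $I_p=(p\delta..(p+1)\delta]$. Its \emph{window} is $I_{p-3}\cup\dots\cup I_{p+3}$. The two halves of a $\delta$-block $I$ are $(\delta/2)$-blocks. The window of either half contains $I$ and is contained in the window of $I$.

\begin{lemma}\label{lem:rough}
There is an $O(N\log K)$-time algorithm that reports only short matching frames and, if $w^*\ge4K^5$, reports one of width greater than $w^*/4$.
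\end{lemma}
\begin{proof}
A \emph{band} is a set of rows $(tK..(t+2)K]\cap[n]$, for an integer $t\ge0$. Each row is in at most two bands, and the top and bottom rows of a short frame share a band. We treat each band separately. For a row $x$ of the band and an interval $I$, let $S_x(I)$ consist of $x$ and all other rows of the band that agree with $x$ on $I$. Thus $S_x(I)=\{x\}$ if $I\not\subseteq[m]$. Enlarging $I$ can only shrink $S_x(I)$.

Consider every power of two $\delta\ge K^4$ and every $\delta$-block $I=I_p\subseteq[m]$. Let $J$ be the window of $I$, and let $j=\min I$. A row $x$ is \emph{light} for $I$ if $|S_x(J)|\le|S_x(I)|/2$. For each light row $x$ we issue five probes:
\begin{itemize}
\item $(x,j,I_{p-1},I_{p+k})$ for $k=1,2,3$;
\item $(x,j,J',J')$, where $J'$ is the window of the first or of the second half of $I$.
\end{itemize}
All probes are executed as one batch.

\para{Correctness.}
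Let $F=(u,d,\ell,r)$ be a short matching frame of width $w^*\ge4K^5$. Fix a band that contains $u$ and $d$. Let $\delta$ be the power of two with $2\delta\le w^*<4\delta$, so that $\delta\ge K^4$. Let $I_{p-1}$ be the $\delta$-block that contains $\ell$. Then $r\in I_{p+k}$ for some $k\in\{1,2,3\}$, and $I_p\subseteq[\ell..r]$.

For $s\ge0$, let $I^{(s)}$ be the $(2^s\delta)$-block that contains $I_p$, and let $J^{(s)}$ be its window. We have
\[
[\ell..r]\subseteq J^{(0)}\subseteq J^{(1)}\subseteq\cdots\qquad\text{and}\qquad I^{(s+1)}\subseteq J^{(s)}.
\]
Take the least $s$ such that $u$ and $d$ do not agree on $J^{(s)}$. It exists because the windows eventually leave $[m]$. The two rows agree on $I^{(s)}$, since this block lies in $[\ell..r]$ if $s=0$ and in $J^{(s-1)}$ otherwise. In particular $I^{(s)}\subseteq[m]$. The sets $S_u(J^{(s)})$ and $S_d(J^{(s)})$ are disjoint subsets of $S_u(I^{(s)})=S_d(I^{(s)})$. Hence some $x\in\{u,d\}$ is light for $I^{(s)}$. Let $j=\min I^{(s)}$.

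If $s=0$, then $j\in[\ell..r]$, and $F$ is visible to the probe $(x,j,I_{p-1},I_{p+k})$. By Lemma~\ref{lem:probe}(b), this probe reports a frame of width greater than $\delta>w^*/4$.

If $s>0$, then $J'=J^{(s-1)}$ is the window of a half of $I^{(s)}$. It contains $j$ and $[\ell..r]$, and the rows $u,d$ agree on it. By Lemma~\ref{lem:probe}(a), the probe $(x,j,J',J')$ reports a frame of width $w^*$.

\para{Complexity.}
There are at most $2m/K^4$ blocks over all values of $\delta$. Testing whether a row is light takes $O(K)$ time, so all light rows are found in $O(N)$ time.

The probes issued for one row and one $\delta$-block have size $O(\delta)$. Fix a band and a row $x$ in it. Whenever $x$ is light for a $\delta$-block, charge one unit to each of the $\delta/2$ columns in the middle half of that block. For a column $y$, put $\varphi(\rho)=|S_x([y-\rho..y+\rho])|$. This function is non-increasing, and its values lie in $[1..2K]$. If $y$ is charged for a $\delta$-block $I$ with window $J$, then $[y-\delta/4..y+\delta/4]\subseteq I$ and $J\subseteq[y-4\delta..y+4\delta]$. Consequently
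\[
\varphi(4\delta)\le|S_x(J)|\le\tfrac12|S_x(I)|\le\tfrac12\varphi(\delta/4).
\]
So, for each residue of $\log\delta$ modulo $4$, the column $y$ is charged at most $\log(2K)$ times. The probes of $x$ therefore have total size $O(m\log K)$, and Lemma~\ref{lem:probe} gives the claimed time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Run the algorithm of Lemma~\ref{lem:rough}. If it finds no frame of width greater than $K^5$, then $w^*<4K^5$, and we stop. Otherwise, let $\tau$ be the largest width found. Then $w^*<4\tau$: this follows from Lemma~\ref{lem:rough} if $w^*\ge4K^5$, and from $\tau>K^5$ if not. Let $\Lambda$ be the largest power of two not exceeding $\tau$, so that $\Lambda\ge K^5$.

We perform one \emph{round} for each $\delta=\Lambda,\Lambda/2,\dots,\Lambda/K$. Between rounds, $\tau$ is updated to the largest width found so far. Within a round, we consider the $\delta$-blocks intersected with $[m]$. A pair $(P,Q)$ of them, with $P$ to the left of $Q$, is \emph{relevant} if $r-\ell\in[\tau-\delta..\tau+8\delta]$ for some $\ell\in P$ and $r\in Q$. For every row $x$ and every relevant pair, we issue the probe $(x,\max P,P,Q)$.

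In the last round we also issue \emph{extra probes}. For all rows $u<d\le u+K$ and every relevant pair $(P,Q)$, compute the agreement interval $A$ of $u,d$ at $\max P$. If $A$ meets $Q$ but does not contain $P\cup Q$, issue the probe $(u,\max P,P\cap A,Q\cap A)$.

The probes of a round form one batch. The output is a reported frame of the largest perimeter.

\para{Correctness.}
We claim that at the start of every round
\begin{equation}\label{eq:inv}
\delta\le\tau\le w^*<\tau+8\delta .
\end{equation}
For the first round this follows from $w^*<4\tau<8\Lambda$. Suppose that \eqref{eq:inv} holds for some round. The vertical sides of a short matching frame of width $w^*$ lie in different blocks, and these blocks form a relevant pair. So the frame is visible to a probe of the round. By Lemma~\ref{lem:probe}(b), a frame of width greater than $w^*-2\delta$ is reported. This gives \eqref{eq:inv} for the next round.

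In the last round we have $K^4\le\delta\le\tau/K\le\tau/4$. Let $F=(u,d,\ell,r)$ be a short matching frame of maximum perimeter. Comparing $F$ with a widest short matching frame gives
\[
\tau-\delta\le w^*-K\le r-\ell\le w^*<\tau+8\delta .
\]
Hence $\ell\in P$ and $r\in Q$ for a relevant pair $(P,Q)$. The agreement interval $A$ of $u,d$ at $\max P$ contains $[\ell..r]$. If $P\cup Q\subseteq A$, apply Lemma~\ref{lem:probe}(a) to the probe $(u,\max P,P,Q)$. Otherwise apply it to the extra probe $(u,\max P,P\cap A,Q\cap A)$. In both cases a frame of perimeter at least $\per(F)$ is reported.

\para{Complexity.}
Each block belongs to $O(1)$ relevant pairs, and $K^4\le\delta<m$. So, apart from the extra probes, a round issues $O(N/\delta)$ probes of size $O(\delta)$ and takes $O(N)$ time. There are $1+\log K$ rounds.

The extra probes are identified in $O(NK/\delta)=O(N)$ time. To count them, fix $u$ and $d$. An interval $A$ that causes an extra probe for $(P,Q)$ contains $\max P$ and $\min Q$, so $|A|\ge\tau-3\delta\ge\tau/4$. The rows $u,d$ have at most $4m/\tau$ agreement intervals that long. Moreover, an endpoint of $A$ lies in $P$ or in $Q$, so each such interval causes $O(1)$ extra probes. Summing over the at most $nK$ pairs of rows, there are $O(NK/\tau)=O(N/\delta)$ extra probes. Their total size is $O(N)$.
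\end{proof}

\subsection{Algorithm for Tall Frames}

The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:tall}
There is a constant $c\ge 1$ such that the frames whose scale $(H,W)$ satisfies $\log^c(2W)\le H\le W$ can be covered in $O(N)$ time.
\end{lemma}

We first show that a single center can be processed in time polynomially smaller than the area $HW$.

\begin{lemma}\label{lem:center}
There is a constant $c_0\ge0$ such that, for every scale with $H\le W$ and every center, the centered frames can be covered in $O(WH^{4/5}\log^{c_0}(2W))$ time.
\end{lemma}
\begin{proof}
Construct the bundles and perform the preprocessing of Lemma~\ref{lem:pairs}. Let $t=H^{4/5}$, and call a bundle \emph{small} if it has at most $t$ elements.

All pairs of small bundles are handled together, using the four-dimensional range query of~\cite{BFGKMS24}. List the pairs of columns $\ell\le j<r$ that share a small bundle. For each of them with a nonempty agreement interval $[u'..d']$ at row $i$, store the point $(\ell,r,u',d')$ with weight $r-\ell$. Next, list the pairs of rows $u\le i<d$ that share a small bundle. For each of them with a nonempty agreement interval $[a..b]$ at column $j$, ask for a heaviest point with
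\[
\ell\ge a,\qquad r\le b,\qquad u'\le u,\qquad d'\ge d .
\]
If such a point exists, report $(u,d,\ell,r)$.

Each pair $(B,C)$ in which some bundle is not small is handled separately. We use Lemma~\ref{lem:pairs} or Lemma~\ref{lem:cycle}, whichever has the smaller time bound.

\para{Correctness.}
For listed pairs of rows and columns, the four inequalities say exactly that $(u,d,\ell,r)$ is matching. So the first part covers all frames captured by two small bundles. The second part covers all other captured frames. By Fact~\ref{fact:capture}, the centered frames are covered.

\para{Complexity.}
The first part lists at most $t\sum_B|B|+t\sum_C|C|=\Ohat(tW)$ pairs. By Lemma~\ref{lem:range}, it takes $\Ohat(WH^{4/5})$ time.

For a pair in the second part, let $y=\min\{|B|,|C|\}$ and $z=\max\{|B|,|C|\}>t$. A minimum is at most the geometric mean, so
\[
\min\{y^2,z^{3/2}\}\le yz^{3/4}\le\frac{|B||C|}{t^{1/4}}=\frac{|B||C|}{H^{1/5}} .
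\]
Summing over all pairs gives $\Ohat(HW/H^{1/5})=\Ohat(WH^{4/5})$. Since $H+W\le2W$, the hidden factor is at most a fixed power of $\log(2W)$, up to a constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tall}]
Put $c=5(c_0+2)$. For every scale with $\log^c(2W)\le H\le W$, $H<n$, and $W<m$, apply Lemma~\ref{lem:center} at all centers from Fact~\ref{fact:grid}. This covers the required frames.

One scale costs $O(N\log^{c_0}(2W)/H^{1/5})$ time. For a fixed $W$, these bounds decrease geometrically in $H$, so they sum to $O(N/\log^2(2W))$. Summing over $W=2^k$ gives $O\bigl(N\sum_{k\ge0}(k+1)^{-2}\bigr)=O(N)$.
\end{proof}

\subsection{Combining the Two Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the algorithm on both $M$ and its transpose, so it suffices to cover the frames whose height $h$ is at most their width $w$. Let $c$ be the constant of Lemma~\ref{lem:tall}, and put $g(w)=4\log^{2c}(2w)$. Fix a constant $w_0$ such that $4g(w)^5\le w$ for all $w\ge w_0$. The algorithm has three parts:
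\begin{enumerate}
\item test every frame with $h\le w<w_0$ directly;
\item apply Lemma~\ref{lem:tall};
\item apply Lemma~\ref{lem:short} for every $K=2^{2^s}$ with $s\ge1$ and $K\le g(N)$.
\end{enumerate}

\para{Correctness.}
Consider a frame with $h\le w$ and $w\ge w_0$, and let $(H,W)$ be its scale. Then $H\le W$. If $H\ge\log^c(2W)$, the frame is covered by the second part. Otherwise $h<2H<2\log^c(2w)$. Let $K$ be the least number of the form $2^{2^s}$, $s\ge1$, that is at least $h$. Then $K\le\max\{4,h^2\}\le g(w)\le g(N)$, and $w\ge4g(w)^5\ge4K^5$. So the frame is covered by the third part.

\para{Complexity.}
The preprocessing and the first two parts take $O(N)$ time. In the third part the values $\log K=2^s$ form a geometric sequence. Hence this part takes $O(N\log g(N))=O(N\log\log N)$ time.
\end{proof}

\section{Ordered Alphabets}\label{sec:ordered}

The lower bound is an adaptation of the classical argument for element distinctness.

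\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
For the upper bound, sort the symbols in $O(N\log N)$ time, replace them by their ranks, and apply Theorem~\ref{thm:main}.

For the lower bound, assume by symmetry that $m\ge n$, and let $k=\lfloor n/2\rfloor$. Consider the following family of $(m!)^k$ matrices. For each $s\in[k]$, the rows $2s-1$ and $2s$ hold the same permutation of $(sm..(s+1)m]$. If $n$ is odd, the last row is $1,2,\dots,m$. No row repeats a symbol, so none of these matrices has a matching frame.

Run a correct decision algorithm on a matrix of the family. Let $v$ and $v+1$ be two values of the $s$th permutation. The algorithm must compare a cell that holds $v$ with a cell that holds $v+1$. Otherwise, replace both occurrences of $v+1$ by $v$. No comparison made by the algorithm changes its outcome, but the rows $2s-1$ and $2s$ now contain a matching frame.

The outcomes of these comparisons determine all $k$ permutations. Different matrices of the family therefore reach different leaves of the ternary decision tree. Its depth is at least $k\log_3(m!)=\Omega(nm\log m)$. This is $\Omega(N\log N)$, because $m\ge\sqrt N$.
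\end{proof}

\section{Other Objectives}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Replace the symbols by their ranks, and build the structures of Section~\ref{sec:ds}. For every scale $(H,W)$ with $H<n$ and $W<m$, and every center from Fact~\ref{fact:grid}, construct the bundles. Apply Lemma~\ref{lem:pairs}, with the objective $f$, to every pair $(B,C)$. By Facts~\ref{fact:grid} and~\ref{fact:capture}, the best frame found is optimal.

Since $\min\{|B|,|C|\}^2\le|B||C|$, one center costs
\[
\Ohat\Bigl(H+W+\sum_B|B|\cdot\sum_C|C|\Bigr)=\Ohat(HW).
\]
A scale has at most $N/(HW)$ centers, and there are $O(\log^2N)$ scales. The total time is $\Otild(N)$.
\end{proof}

\end{document}
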